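\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Nm}{N}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\oh{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\hh{\hat h}

\begin{document}

\title{Primitive Divisors of Shifted Elliptic Divisibility Sequences}
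\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11B37, 11G50}
\keywords{Primitive divisors, elliptic curves, Somos sequences, greatest common divisors}

\begin{abstract}
Let $P$ and $Q$ be independent points on an elliptic curve over a number field, and let $B_n$ be the denominator of $x(nP+Q)$. It is expected that every sufficiently late term $B_n$ has a prime factor dividing no earlier term. The main result is an unconditional bound, with a power saving, for the part of $B_n$ shared with its predecessors. It gives a primitive prime \emph{power} in every late term, and it shows that the $abc$ conjecture implies the full expectation. The same conclusions hold for any nonconstant function evaluated at the multiples of $P$. We do not obtain primitive \emph{primes} in general without $abc$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

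\subsection{Main result}

Let $E$ be an elliptic curve over a number field $K$, given by a Weierstrass equation over $\oh_K$. Let
\begin{itemize}
\item $P,Q\in E(K)$ be two points, with $P$ of infinite order, and
\item $B_n\subset\oh_K$ be the denominator ideal of $x(nP+Q)$, for $n\ge1$.
\end{itemize}
A \emph{primitive divisor} of $B_n$ is a prime that divides $B_n$ and no earlier term. Everest and Shparlinski \cite{ES} record the expectation that all but finitely many terms have one. This is known when the points are related, as we recall below. When they are independent, the ideals $B_n$ do not form a divisibility sequence, and the classical argument does not apply. By Siegel's theorem, $\log\Nm(B_n)$ is asymptotic to a positive multiple of $n^2$. Our main result says that the earlier terms share only a small part of this.

\begin{theorem}[crude version]\label{thm:crude}
Suppose that $P$ and $Q$ are linearly independent over $\Z$.
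\begin{enumerate}
\item There is a constant $\kappa>0$ such that
\begin{equation}\label{eq:main}
\sum_{1\le m<n}\log\Nm\bigl(\gcd(B_m,B_n)\bigr)=O(n^{2-\kappa}).
\end{equation}
In particular, for all large $n$, some prime power divides $B_n$ but not $B_1\cdots B_{n-1}$.
\item If the $abc$ conjecture holds over $K$, then $B_n$ has a primitive divisor for all large $n$.
\end{enumerate}
\end{theorem}

The precise version (Theorem \ref{thm:main}) treats the values $f(nP)$ of an arbitrary nonconstant function $f$, with no independence hypothesis. It applies to Somos-4 sequences (Corollary \ref{cor:somos}).

\begin{remark}
Part (1) is unconditional. Part (2) falls short of an unconditional solution: it uses $abc$ to exclude that old primes reappear in $B_n$ with very large multiplicities. Bhargava and Burungale \cite{BB} invoke a proof of $abc$ over number fields due to OpenAI. We have not checked that proof, and we keep $abc$ as an explicit hypothesis. Granting it, Theorem \ref{thm:main} answers the question of \cite{ES} in all cases.
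\end{remark}

\subsection{Earlier work}

We recall three groups of related results.

\subsubsection{Divisibility sequences}
For $Q=O$, primitive divisors were obtained by Silverman \cite{Sil88} over $\Q$, and by Cheon and Hahn \cite{CH} over number fields. In this case a non-primitive prime of $B_n$ divides $B_{n/\ell}$ for some prime $\ell\mid n$, and the proof comes down to the inequality $\sum_\ell\ell^{-2}<1$.

\subsubsection{Shifted sequences}
For general $Q$, Everest and Shparlinski \cite{ES} proved weaker statements about the number of primes dividing the terms, and applied them to Somos sequences. Verzobio obtained primitive divisors when $Q$ is a torsion point \cite{V20}, and when $P$ and $Q$ satisfy a linear relation over $\End(E)$ \cite{V21}.

For independent points we know of no earlier proof, even assuming $abc$. In arithmetic dynamics, $abc$ does yield primitive divisors \cite{GNT}, but there the heights grow geometrically. Here the terms preceding $B_n$ have total logarithmic size of order $n^3$, far more than $B_n$ itself.

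\subsubsection{Greatest common divisors}
Bugeaud, Corvaja and Zannier \cite{BCZ} showed that $\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers $a,b\ge2$. Silverman \cite{Sil05} deduced an elliptic analogue from Vojta's conjecture, and McKinnon \cite{McK} proved cases of that conjecture in rank one. Applied to the pair $(nP+Q,mP+Q)$, an inequality of this kind bounds a \emph{single} summand of \eqref{eq:main} by $\varepsilon n^2$. We need such a bound for the whole sum.

\subsection{Overview of the method}

The proof of \eqref{eq:main} has two steps.

The greatest common divisor of the denominators of two points depends only on the group that they generate. The points $nP+Q$ and $mP+Q$ are long but almost parallel in the Mordell--Weil lattice, and they span a lattice of covolume $O(n)$. This lattice therefore has a nonzero point of height $O(n)$, and each summand of \eqref{eq:main} is $O(n)$. The use of short vectors in kernels of reduction goes back to Matthews \cite{Mat} and to Gupta and Murty \cite{GM}. It gives the bound $O(n^2)$, which just fails to be useful.

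To improve on it, we show that few points of $E\times E$ of height at most $T$ are congruent to the origin modulo an ideal of logarithmic norm at least $\varepsilon T$. Suppose that about $d^2$ such points lie close together in the Mordell--Weil lattice. After a translation, one point of height at most $T$ is congruent to about $d^2$ points of very small height. An interpolation determinant in degree $d$ then has logarithmic size about $dT$, and a divisor of logarithmic size about $\varepsilon d^2T$. It must vanish, so the points lie on a curve, and a theorem of R\'emond bounds their number. The grouping into clusters follows Mumford \cite{Mum}, and the determinant is of the type used by Bombieri and Pila \cite{BP} and by Heath-Brown \cite{HB}.

\subsection{Outline}

Section \ref{s:den} collects standard facts on denominators. Section \ref{s:main} states the main theorem and the two estimates behind it. Section \ref{s:gap} contains the determinant argument. In Section \ref{s:end} we sum over the earlier terms and finish the proofs. Section \ref{s:questions} describes what is left open.

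\subsection{Notation}

\begin{itemize}
\item For a nonzero ideal $\fa\subset\oh_K$, we put $\deg\fa=\log\Nm(\fa)/[K:\Q]$. This does not change under field extension. The product of the primes dividing $\fa$ is $\rad\fa$.
\item $v_\fp$ is the valuation at a prime $\fp$, with value group $\Z$.
\item $h$ is the absolute logarithmic Weil height, and $\hh=\frac12h\circ x+O(1)$ is the canonical height.
\item $V=E(K)\otimes\R$ is Euclidean for the norm $|X|=\hh(X)^{1/2}$. Its dimension is $r$.
\item $A=E\times E$. For $z=(X,Y)\in A(K)$ we put $\hh(z)=\hh(X)+\hh(Y)$.
\item $\End(E)$ is the ring of endomorphisms over $\overline K$. ``Independent'' always means linearly independent over $\Z$.
\end{itemize}

\section{Denominator ideals}\label{s:den}

We recall the local and global properties of denominators that are used later.

\subsection{Local properties}

For a prime $\fp$ and a point $X\in E(K)$, put
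\[
\lambda_\fp(X)=\max\bigl(0,-\tfrac12v_\fp(x(X))\bigr),\qquad\lambda_\fp(O)=\infty .
\]
The points with $\lambda_\fp\ge e\ge1$ form the $e$-th step of the filtration of the formal group of our Weierstrass equation. The formal logarithm is an isometry on all sufficiently deep steps, and on the first step if $\fp$ is odd and unramified \cite[IV.6, VII.2]{AEC}. Hence, for each fixed $\fp$,
\begin{equation}\label{eq:anyprime}
\lambda_\fp(X\pm Y)\ge\min(\lambda_\fp(X),\lambda_\fp(Y)),\qquad\lambda_\fp(jP)\le v_\fp(j)+O(1)\quad(j\ge1).
\end{equation}

Let $S$ be a finite set of primes containing those that divide $2$, the discriminant of the equation, the discriminant of $K$, or the order of $E(K)_{\mathrm{tors}}$. For $\fp\notin S$ the following hold.
\begin{itemize}
\item[(L1)] We have $\lambda_\fp(X)\ge e$ if and only if $X$ reduces to $O$ in $E(\oh_K/\fp^e)$. Thus
$\lambda_\fp(\alpha X+\beta Y)\ge\min(\lambda_\fp(X),\lambda_\fp(Y))$ for all endomorphisms $\alpha,\beta$ defined over $K$.
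\item[(L2)] A nonzero torsion point $X\in E(K)$ has $\lambda_\fp(X)=0$.
\item[(L3)] If $0<\lambda_\fp(X)<\infty$, then $\lambda_\fp(jX)=\lambda_\fp(X)+v_\fp(j)$ for all $j\ge1$.
\end{itemize}

\subsection{Heights}

\begin{definition}
For nonzero points $X\in E(K)$ and $z=(X_1,X_2)\in A(K)$, let
\[
\fd(X)=\prod_{\fp\notin S}\fp^{\lambda_\fp(X)},\qquad
\fa(z)=\prod_{\fp\notin S}\fp^{\min(\lambda_\fp(X_1),\lambda_\fp(X_2))},\qquad g(z)=\deg\fa(z).
\]
\end{definition}

By (L1), the number $g(X_1,X_2)$ depends only on the group $\Z X_1+\Z X_2$. By the definition of the height, there is a constant $c_0\ge1$ such that
\begin{equation}\label{eq:trivial}
\deg\fd(X)\le\hh(X)+c_0,\qquad g(z)\le\hh(z)+c_0 .
\end{equation}
In the other direction, Siegel's theorem \cite[IX.3.1]{AEC} gives, for every $\theta>0$,
\begin{equation}\label{eq:siegel}
\deg\fd(X)\ge(1-\theta)\hh(X)-O_\theta(1).
\end{equation}

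\subsection{Radicals}

The \emph{$abc$ conjecture over $K$} states that, for every $\theta>0$ and all $t\in K\setminus\{0,1\}$,
\begin{equation}\label{eq:abc}
h(t)\le(1+\theta)\sum_{\fp:\ t\equiv0,1\text{ or }\infty\bmod\fp}\deg\fp+O_\theta(1).
\end{equation}
It enters only through the next lemma, whose proof is the argument of Elkies \cite{Elk}.

\begin{lemma}\label{lem:abc}
Assume the $abc$ conjecture over $K$. Then $\deg\rad\fd(X)\ge(1-o(1))\hh(X)$ as $\hh(X)\to\infty$ in $E(K)$.
\end{lemma}

\begin{proof}
Apply Belyi's lemma \cite[\S12.2]{BG} to the branch points of $x$. This gives a map $\pi:E\to\PP^1$ over $K$, unramified outside $\{0,1,\infty\}$, with $\pi(O)\in\{0,1,\infty\}$. Let $k=\deg\pi$. By the Riemann--Hurwitz formula, the reduced preimage of $\{0,1,\infty\}$ has degree $k$. Write it as $(O)+Z$.

Take $t=\pi(X)$, so that $h(t)=(k+o(1))\hh(X)$. Outside a fixed finite set, a prime occurs in \eqref{eq:abc} only if $X$ meets $O$ or $Z$ modulo that prime. The primes at which $X$ meets $Z$ have total degree at most $h_Z(X)+O(1)=(k-1+o(1))\hh(X)$, where $h_Z$ is a height attached to $Z$. The lemma follows.
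\end{proof}

\section{The main theorem}\label{s:main}

In this section we give the precise form of the result and isolate the estimates on which it rests.

\subsection{Statement}

Let $f\in K(E)$ be nonconstant. For $n\ge1$, let $\fb_n$ be the numerator ideal of $f(nP)$. For the finitely many $n$ with $f(nP)\in\{0,\infty\}$, we put $\fb_n=\oh_K$. The ideals $B_n$ correspond to $f(X)=1/x(X+Q)$.

\begin{theorem}\label{thm:main}
Let $P\in E(K)$ have infinite order. There is a constant $\kappa'>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item The ideal $\fb_n$ does not divide $(\fb_1\cdots\fb_{n-1})^j$ for any positive integer $j\le n^{\kappa'}$.
\item If every zero of $f$ has a positive multiple in $\Z P$, then $\fb_n$ has a primitive divisor.
\item If the $abc$ conjecture holds over number fields, then $\fb_n$ has a primitive divisor, whatever the zeros of $f$.
\end{enumerate}
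\end{theorem}

Part (2) follows the classical lines of \cite{Sil88,CH,V20}, and is included so that (1) and (3) have no exceptions.

Consider a sequence $(s_n)_{n\ge0}$ in $K^\times$ satisfying a Somos-4 recurrence $s_{n+2}s_{n-2}=as_{n+1}s_{n-1}+bs_n^2$. Call it \emph{non-degenerate} if, over some finite extension of $K$, there are an elliptic curve, points $P,Q$ with $P$ of infinite order, and a constant $c\ne0$ such that
\begin{equation}\label{eq:somos}
s_{n-1}s_{n+1}/s_n^2=c\,\bigl(x(P)-x(nP+Q)\bigr)\qquad(n\ge1).
\end{equation}
By work of Swart \cite{Swa} and Hone \cite{Hon}, the general solution of the recurrence has this form.

\begin{corollary}\label{cor:somos}
Let $(s_n)$ be a non-degenerate Somos-4 sequence, and assume the $abc$ conjecture over number fields. For all large $n$ there is a prime $\fp$ with $v_\fp(s_n)>0$ and $v_\fp(s_m)=0$ for all $m<n$.
\end{corollary}

\subsection{The key technical results}

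The conclusions above can be checked after a finite extension of $K$. We therefore assume from now on that all of $\End(E)$ is defined over $K$.

\begin{theorem}\label{thm:sum}
There is a constant $\kappa>0$ with the following property. Let $P,R,R'\in E(K)$, with $P$ and $R$ independent. Then
\[
\sum_m g(nP-R,\ mP-R')=O(n^{2-\kappa}),
\]
where $m$ runs over the integers $1\le m<n$ for which $nP-R$ and $mP-R'$ are independent.
\end{theorem}

This is deduced from a counting statement in which the dependence on $\varepsilon$ is polynomial.

\begin{theorem}\label{thm:gap}
There is a constant $C=C(E,K,S)\ge1$ with the following property. Let $0<\varepsilon\le\frac12$ and $T\ge\varepsilon^{-C}$. Consider the nonzero points $z=(X,Y)\in A(K)$ with
\begin{equation}\label{eq:large}
\hh(z)\le T\qquad\text{and}\qquad g(z)\ge\varepsilon T .
\end{equation}
With at most $\varepsilon^{-C}$ exceptions, each of them satisfies a relation $\alpha X+\beta Y=O$, where $\alpha,\beta\in\End(E)$ are not both zero and have degree at most $\varepsilon^{-C}$.
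\end{theorem}

\section{Points with a large common divisor}\label{s:gap}

This section proves Theorem \ref{thm:gap}. We embed $A$ in $\PP^8$ by the Segre product of the Weierstrass embeddings, and we let $L$ be the hyperplane bundle. Then $L$ is symmetric, $(L^2)=18$, and $h(z)=3\hh(z)+O(1)$. Degrees of curves are taken with respect to $L$. All constants depend only on $E$, $K$ and $S$.

We use the following special case of \cite[Th\'eor\`eme 1.2]{Rem}. It matters that the bound does not involve the height of the curve.

\begin{theorem}[R\'emond]\label{thm:remond}
There is a constant $c_1$ such that every irreducible curve $Z\subset A_{\overline K}$ which is not a translate of an elliptic subgroup contains at most $(2\deg Z)^{c_1}$ points of $A(K)$.
\end{theorem}

\subsection{Clusters}

\begin{notation}
Put
\[
d=\lceil2/\varepsilon\rceil,\qquad M=9d^2-1,\qquad D=18dM,\qquad N=\lceil(2D^2+2)/\varepsilon\rceil .
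\]
These numbers are bounded by a fixed power of $1/\varepsilon$. They satisfy $M\varepsilon\ge16d$, $M\le N$ and $d^3\le N^2$. We assume that $T\ge c_2N^2$, where $c_2\ge c_0$ is a large constant chosen in Lemma \ref{lem:curve}.
\end{notation}

\begin{definition}
A point $(X,Y)\in A(K)$ is \emph{special} if $\alpha X+\beta Y=O$ for some $\alpha,\beta\in\End(E)$, not both zero, of degree at most $D^2$. A \emph{cluster} is a nonempty set $\Sigma$ of non-special points satisfying \eqref{eq:large}, such that $\hh(z-z')\le T/N^2$ for all $z,z'\in\Sigma$.
\end{definition}

The ideals attached to the points of a cluster are nearly coprime.

\begin{lemma}\label{lem:lcm}
If $z_1,\dots,z_k$ are distinct points of a cluster and $k\le N$, then
\[
\deg\lcm\bigl(\fa(z_1),\dots,\fa(z_k)\bigr)\ge(k\varepsilon-1)T .
\]
\end{lemma}

\begin{proof}
For $i\ne j$, the ideal $\gcd(\fa(z_i),\fa(z_j))$ divides $\fa(z_i-z_j)$ by (L1). By \eqref{eq:trivial}, its degree is at most $T/N^2+c_0\le2T/N^2$. Nonnegative numbers $e_i$ satisfy
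\[
\max_ie_i\ge\sum_ie_i-\sum_{i<j}\min(e_i,e_j).
\]
Apply this at every prime, and note that there are at most $N^2/2$ pairs.
\end{proof}

\subsection{The interpolation determinant}

\begin{lemma}\label{lem:curve}
If $c_2$ is large enough, every cluster lies on an effective divisor of $A_{\overline K}$ of degree at most $D$.
\end{lemma}

\begin{proof}
A plane cubic is projectively normal, so monomials of degree $d$ in the coordinates of $\PP^8$ span $H^0(A,L^d)$. This space has dimension $9d^2=M+1$. Choose a basis $\sigma_0,\dots,\sigma_M$ of monomials. For $(z_1,\dots,z_M)\in A^M$, put
\[
a_0=-z_1,\qquad a_i=z_i-z_1\quad(1\le i\le M),\qquad
\Phi(z_1,\dots,z_M)=\det\bigl(\sigma_j(a_i)\bigr)_{0\le i,j\le M}.
\]
Then $\Phi$ is a section of the line bundle $\bigotimes_ia_i^*L^d$ on $A^M$.

The section $\Phi$ is not zero. Indeed, $a_1=0$, while $a_0,a_2,\dots,a_M$ can be chosen freely. The vectors $(\sigma_j(a))_j$, for $a\in A(\overline K)$, span $\overline K^{M+1}$. The vector for $a=0$ is nonzero, so it extends to a basis made of such vectors.

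Let $\Sigma$ be a cluster. We claim that $\Phi$ vanishes on $\Sigma^M$. Suppose that it does not vanish at $(z_1,\dots,z_M)\in\Sigma^M$. Then the $z_i$ are distinct. Choose homogeneous coordinates in $K$ for each $a_i$, and let $\Delta\in K^\times$ be the resulting determinant. Write $v_\fp(a_i)$ for the least valuation of a coordinate of $a_i$, and put
\[
w_\fp=v_\fp(\Delta)-d\sum_{i=0}^Mv_\fp(a_i).
\]
This is the valuation of the determinant formed with coordinates that are primitive at $\fp$, so $w_\fp\ge0$. If $\fp^e$ divides $\fa(z_i)$, then $z_i$ reduces to $0$ modulo $\fp^e$. Hence $a_i\equiv a_0\pmod{\fp^e}$, two rows are proportional modulo $\fp^e$, and $w_\fp\ge e$. By Lemma \ref{lem:lcm},
\[
\sum_\fp w_\fp\deg\fp\ \ge\ (M\varepsilon-1)T\ \ge\ (16d-1)T .
\]
On the other hand, expand $\Delta$ at the archimedean places and use the product formula. We have $\hh(a_0)\le T$ and $\hh(a_i)\le T/N^2$ for $i\ge1$, so
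\[
\sum_\fp w_\fp\deg\fp\ \le\ d\sum_{i=0}^Mh(a_i)+\log\bigl((M+1)!\bigr)\ \le\ 3dT\Bigl(1+\frac M{N^2}\Bigr)+O(d^3)\ \le\ 6dT+O(d^3).
\]
Since $T\ge c_2d^3$, these bounds are incompatible when $c_2$ is large. This proves the claim.

Now take the largest $j\in\{0,\dots,M-1\}$ for which there are $z_1,\dots,z_j\in\Sigma$ such that $\Phi$ does not vanish identically on $\{(z_1,\dots,z_j)\}\times A^{M-j}$. Choose $w\in A^{M-j-1}(\overline K)$ such that the section
\[
z\longmapsto\Phi(z_1,\dots,z_j,z,w)
\]
is nonzero. This section vanishes on $\Sigma$, by maximality if $j<M-1$ and by the claim if $j=M-1$. Its line bundle is a product of at most $M$ pullbacks of $L^d$ under maps $z\mapsto\pm z+\text{constant}$. Its divisor therefore has degree at most $dM(L^2)=D$.
\end{proof}

\subsection{Translates of subgroups}

\begin{lemma}\label{lem:coset}
Let $B\subset A_{\overline K}$ be an elliptic subgroup of degree at most $D$. A translate of $B$ contains fewer than $N$ points of any cluster.
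\end{lemma}

\begin{proof}
The projections $p_1,p_2:B\to E$ have degree at most $D$. By symmetry we may assume $p_1\ne0$. Let $\hat p_1$ be the dual isogeny, and put $\alpha=p_2\hat p_1$ and $\beta=-[\deg p_1]$. These endomorphisms have degree at most $D^2$, we have $\beta\ne0$, and $\varphi(X,Y)=\alpha X+\beta Y$ vanishes on $B$.

Suppose that a translate of $B$ contains distinct points $z_1,\dots,z_N$ of a cluster. Then $W=\varphi(z_i)\in E(K)$ does not depend on $i$. It is nonzero because the $z_i$ are not special, and $\hh(W)\le2D^2T$. By (L1), every $\fa(z_i)$ divides $\fd(W)$. Lemma \ref{lem:lcm} and \eqref{eq:trivial} give
\[
(2D^2+1)T\le(N\varepsilon-1)T\le2D^2T+c_0,
\]
which is false since $T>c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
A ball of radius $\sqrt T$ in $V\times V$ is covered by at most $(5N)^{2r}$ balls of radius $\sqrt T/(2N)$. The non-special points satisfying \eqref{eq:large} therefore fall into at most $(5N)^{2r}$ clusters. By Lemma \ref{lem:curve}, each cluster lies on at most $D$ irreducible curves of degree at most $D$. By Theorem \ref{thm:remond} and Lemma \ref{lem:coset}, the total number of points is at most
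\[
(5N)^{2r}\,D\,\max\bigl(N,(2D)^{c_1}\bigr).
\]
This number, as well as $c_2N^2$ and $D^2$, is at most $\varepsilon^{-C}$ for a suitable $C$, because $\varepsilon\le\frac12$.
\end{proof}

\section{Bounding the contribution of the earlier terms}\label{s:end}

We prove Theorem \ref{thm:sum} and deduce the results on primitive divisors. Implied constants may now also depend on the given points and on $f$. Throughout, $n$ is large.

\subsection{Lattice reduction}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Put $U=nP-R$ and $W_m=mP-R'$. In $\bigwedge^2V$ we have
\[
U\wedge W_m=-n\,P\wedge R'+m\,P\wedge R+R\wedge R' .
\]
This element has norm $O(n)$. For fixed $n$ it determines $m$, because $P\wedge R\ne0$.

For each $m$ in the sum, choose a Gauss-reduced basis $z_m=(X_m,Y_m)$ of the free group $\Z U+\Z W_m$. For some constant $c_3\ge1$ we have
\begin{equation}\label{eq:reduced}
|X_m|\le|Y_m|,\qquad|X_m|\,|Y_m|\le c_3n,\qquad X_m\wedge Y_m=\pm\,U\wedge W_m .
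\end{equation}
By the last identity, at most two values of $m$ give the same image of $z_m$ in $V\times V$. The summand indexed by $m$ is $g(z_m)$, and
\begin{equation}\label{eq:each}
g(z_m)\le\deg\fd(X_m)\le|X_m|^2+c_0\le c_3n+c_0 .
\end{equation}

Let $C$ be as in Theorem \ref{thm:gap}, and put $\kappa=1/(10C)$ and $\delta=n^{-\kappa}$. Call $m$ \emph{large} if $g(z_m)>\delta n$. The other indices contribute at most $n^{2-\kappa}$. By \eqref{eq:each}, it is enough to show that there are $O(n^{1/2})$ large indices.

If $m$ is large, then $|X_m|^2\ge\delta n/2$ by \eqref{eq:each}, so $|Y_m|^2\le2c_3^2n/\delta$ by \eqref{eq:reduced}. Hence $z_m$ satisfies \eqref{eq:large} with
\[
T=4c_3^2n/\delta,\qquad\varepsilon=\delta^2/(4c_3^2).
\]
We have $\varepsilon^{-C}=O(n^{1/5})$ and $T\ge n$, so Theorem \ref{thm:gap} applies. For all but $O(n^{1/5})$ large indices we get a relation
\begin{equation}\label{eq:relation}
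\alpha X_m+\beta Y_m=O,
\end{equation}
with $(\alpha,\beta)\ne(0,0)$ and $\deg\alpha,\deg\beta=O(n^{1/5})$. If $\End(E)=\Z$, this contradicts the independence of $X_m$ and $Y_m$, and we are done.

Otherwise $\End(E)$ is an order in an imaginary quadratic field $F$, and there are $O(n^{2/5})$ possible pairs $(\alpha,\beta)$. Fix one for which \eqref{eq:relation} occurs. Then $\beta\ne0$, since $X_m$ has infinite order. As $E(K)\otimes\Q$ is a finite-dimensional $F$-vector space, we can choose, independently of $n$, an $\End(E)$-linear map $\ell:E(K)\to\End(E)$ with $\ell(P)\ne0$. Write $U=aX_m+bY_m$ with $a,b\in\Z$, and put $\gamma=a\beta-b\alpha$. By \eqref{eq:relation},
\[
\beta U=\gamma X_m,\qquad\text{and so}\qquad\beta\,\ell(U)=\gamma\,\ell(X_m).
\]
The element $\beta\ell(U)=\beta(n\ell(P)-\ell(R))$ is nonzero, has norm $O(n^3)$, and does not depend on $m$. By the divisor bound in $\oh_F$, there are $O(n^{1/20})$ possibilities for $\gamma$. Each of them determines $X_m=(\beta/\gamma)U$ and $Y_m=-(\alpha/\beta)X_m$ in $E(K)\otimes\Q$, and so leaves at most two values of $m$. The number of large indices is therefore $O(n^{2/5+1/20})=O(n^{1/2})$.
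\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crude}]
We have $v_\fp(B_n)=2\lambda_\fp(nP+Q)$ for all $\fp$. The points $nP+Q$ and $mP+Q$ are independent for $m\ne n$. By Theorem \ref{thm:sum} with $R=R'=-Q$, the primes outside $S$ contribute $O(n^{2-\kappa})$ to \eqref{eq:main}. For $\fp\in S$, \eqref{eq:anyprime} gives
\[
\min\bigl(\lambda_\fp(nP+Q),\lambda_\fp(mP+Q)\bigr)\le\lambda_\fp((n-m)P)=O(\log n).
\]
These primes thus contribute $O(n\log n)$. This proves \eqref{eq:main}, which then holds over the original field as well.

We return to that field. If $B_n$ divided $B_1\cdots B_{n-1}$, it would divide $\prod_{m<n}\gcd(B_m,B_n)$. This is excluded by \eqref{eq:main} and \eqref{eq:siegel}. Finally, the non-primitive primes of $B_n$ have total degree $O(n^{2-\kappa})$ by \eqref{eq:main}. Under $abc$, Lemma \ref{lem:abc} gives $\deg\rad B_n\ge(1-o(1))\hh(P)n^2$. This proves (2).
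\end{proof}

\subsection{Dependent points}

If $R\in E(K)$ has a positive multiple in $\Z P$, let $q(R)$ be the least positive integer with $q(R)R\in\Z P$, and write $q(R)R=c(R)P$.

\begin{lemma}\label{lem:dependent}
For such a point $R$ and all large $n$, there is a prime $\fp\notin S$ such that $nP\equiv R\pmod\fp$ and the order of $P$ modulo $\fp$ is $q(R)n-c(R)$.
\end{lemma}

\begin{proof}
Put $q=q(R)$, $k=qn-c(R)$, $U=nP-R$ and $\Gamma=\Z P+\Z R$. The group $\Gamma$ has rank one. Its torsion subgroup embeds in $\Gamma/\Z P$, so it is cyclic of order dividing $q$. The quotient $\Gamma/\Z U$ is generated by $P$ and has order $k$. It suffices to find $\fp\notin S$ for which the kernel $\Gamma_\fp$ of reduction on $\Gamma$ equals $\Z U$. Suppose that there is none.

Let $\nu(j)$ be the number of $X\in\Gamma$ with $jX=U$. Such a point has order $j$ in $\Gamma/\Z U$, so $\nu(j)=0$ unless $j\mid k$. The function $\nu$ is multiplicative and bounded by $q$. For a prime $p$ we have $\nu(p)\le p$, and $\nu(p)\le1$ if $p\nmid q$. With $\mu$ the M\"obius function, consider
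\[
\Psi=\sum_{j\mid k}\mu(j)\sum_{X\in\Gamma,\ jX=U}\deg\fd(X).
\]
The points in the inner sum have height $\hh(U)/j^2$, and
\[
\sum_{j\mid k}\frac{\mu(j)\nu(j)}{j^2}=\prod_{p\mid k}\Bigl(1-\frac{\nu(p)}{p^2}\Bigr)\ge\frac6{\pi^2}\prod_{p\mid q}\Bigl(1-\frac1p\Bigr)=:c_4>0 .
\]
By \eqref{eq:trivial} and \eqref{eq:siegel}, we get $\Psi\ge(c_4-2q\theta)\hh(U)-O_\theta(k)$. Taking $\theta$ small shows that $\Psi\gg n^2$.

We now compute the coefficient of $\deg\fp$ in $\Psi$. It is zero unless $U\in\Gamma_\fp$. By (L2), the group $\Gamma_\fp$ is infinite cyclic. So in the remaining case $U=iX_0$, where $X_0$ generates $\Gamma_\fp$ and $i$ is a divisor of $k$. By our supposition $i>1$. The equation $jX=U$ has a solution in $\Gamma_\fp$ exactly when $j\mid i$, and the solution is then unique. By (L3), the coefficient is
\[
\sum_{j\mid i}\mu(j)\bigl(\lambda_\fp(X_0)+v_\fp(i/j)\bigr)=\sum_{j\mid i}\mu(j)\,v_\fp(i/j).
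\]
This equals $1$ if $i$ is a power of the residue characteristic of $\fp$, and $0$ otherwise. In both cases it is at most $v_\fp(k)$. Hence $\Psi\le\log k$, a contradiction.
\end{proof}

\subsection{Arbitrary functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge $K$ so that the zeros and poles of $f$ are rational. Let $\mathcal Z$ be the set of zeros, and let $e_R$ be the multiplicity of $R\in\mathcal Z$. Enlarge $S$ so that, outside $S$, the divisor of $f$ has no vertical component and its zeros do not meet its poles. Then
\begin{equation}\label{eq:factor}
v_\fp(\fb_m)=\sum_{R\in\mathcal Z}e_R\,\lambda_\fp(mP-R)\qquad\text{for }\fp\notin S\text{ and }mP\notin\mathcal Z .
\end{equation}
Indices with $mP\in\mathcal Z$ have $\fb_m=\oh_K$, and we omit them below.

\emph{Case 1: every zero has a positive multiple in $\Z P$.}
Among the zeros with $q(R)$ maximal, choose $R$ with $c(R)$ minimal. Put $k=q(R)n-c(R)$, and let $\fp$ be given by Lemma \ref{lem:dependent}. Then $\fp$ divides $\fb_n$. Suppose that it divides $\fb_m$ with $m<n$. Then $mP\equiv R'\pmod\fp$ for some $R'\in\mathcal Z$, so $k$ divides $q(R')m-c(R')$. By the choice of $R$, for large $n$ we have
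\[
-k<q(R')m-c(R')<q(R')n-c(R')\le k .
\]
Thus $q(R')m=c(R')$. Then $mP-R'$ is a nonzero torsion point reducing to $O$, contrary to (L2). So $\fp$ is primitive. This proves (2), and also (1) and (3) in this case.

\emph{Case 2: some zero is independent of $P$.}
For $R\in\mathcal Z$, write $R=t(R)P+R^\perp$ in $V$, with $R^\perp$ orthogonal to $P$. Among the zeros with $R^\perp\ne0$ and $|R^\perp|$ minimal, choose $R$ with $t(R)$ minimal. Put $U=nP-R$.

Let $1\le m<n$ and $R'\in\mathcal Z$, and suppose that $U$ and $mP-R'$ are dependent. We claim that $mP-R'$ is torsion. Write $mP-R'=\rho U$ in $V$, so that
\[
R'^\perp=\rho R^\perp,\qquad m-t(R')=\rho\,(n-t(R)).
\]
The first equation shows that $\rho$ depends only on $R'$, and that $\rho=0$ or $|\rho|\ge1$. For large $n$, the second rules out $\rho\le-1$ and $\rho>1$. If $\rho=1$, it gives $t(R')<t(R)$, contrary to the choice of $R$. Hence $\rho=0$, as claimed.

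By (L2), these torsion points contribute nothing to \eqref{eq:factor}. Theorem \ref{thm:sum}, applied to each $R'\in\mathcal Z$, now gives
\begin{equation}\label{eq:shared}
\sum_{1\le m<n}\deg\gcd\bigl(\fd(U),\fb_m\bigr)=O(n^{2-\kappa}).
\end{equation}
The ideal $\fd(U)$ divides $\fb_n$. If $\fb_n$ divides $(\fb_1\cdots\fb_{n-1})^j$, then $\fd(U)$ divides $\prod_{m<n}\gcd(\fd(U),\fb_m)^j$. By \eqref{eq:siegel} and \eqref{eq:shared}, this forces $j\gg n^\kappa$. So (1) holds with $\kappa'=\kappa/2$.

Under $abc$, Lemma \ref{lem:abc} gives $\deg\rad\fd(U)\gg n^2$. By \eqref{eq:shared}, some prime of $\fd(U)$ then divides no $\fb_m$ with $m<n$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:somos}]
Enlarge $K$ so that the data in \eqref{eq:somos} are defined over $K$. The function $x(P)-x$ has divisor $(P)+(-P)-2(O)$. Since no $s_n$ vanishes, it follows that $nP+Q\ne O$ for all $n\ge0$. It also follows that, for all $\fp$ outside a finite set, the sequences $v_\fp(s_n)$ and $\lambda_\fp(nP+Q)$ have the same second differences. After enlarging this set, both vanish at $n=0$ and $n=1$, so they are equal.

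By Theorem \ref{thm:main}(3), the ideal $B_n$ has a primitive divisor for all large $n$. These primes are distinct for distinct $n$, so they eventually avoid the finite set.
\end{proof}

\section{Discussion and questions}\label{s:questions}

\subsection{Removing the $abc$ hypothesis}

Theorem \ref{thm:sum} controls the old primes of $B_n$ up to the multiplicities with which they have already occurred. If $Q=O$, property (L3) limits how much a multiplicity can grow. For independent $P$ and $Q$ there is no such rule, since $n$ may be very close to a $\fp$-adic zero of $n\mapsto nP+Q$. This is the only reason for assuming $abc$. Because of the power saving in \eqref{eq:shared}, much less than Lemma \ref{lem:abc} would do.

\begin{question}
Can one prove directly that $\deg\rad\fd(X)\ge\hh(X)^{1-o(1)}$ for $X\in E(K)$?
\end{question}

A positive answer would make Theorem \ref{thm:main}(3) unconditional.

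\subsection{The size of the sum}

Our exponent $\kappa$ is very small, since it depends on the exponent in R\'emond's bound. The sum in \eqref{eq:main} cannot be $o(n)$: if $\fp$ divides one term, then it divides all terms along an arithmetic progression.

\begin{question}
Is the sum in \eqref{eq:main} at most $n^{1+o(1)}$?
\end{question}

\end{document}
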